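\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the Lieb-type inequalities\\ for the $\alpha$--permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Frenkel's inequalities for the
$\pm\alpha$--permanent and the $\alpha/2$--permanent of a positive
semi-definite $n\times n$ matrix, where $\alpha$ is a nonnegative integer or
$\alpha\ge n-1$. The original proof quotes Lieb's inequality, Fischer's
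inequality and an inequality for hafnians. We replace all three by one
application of Pythagoras' theorem: a homogeneous polynomial has at least as
large a mean square at a real Gaussian vector as at a complex one. We also
shorten the proof of Frenkel's result for $\alpha\ge1$ and $n\le5$.
\end{abstract}

\section{Introduction}

Let $A=(a_{jk})$ be a complex $n\times n$ matrix, and let $\nu(\pi)$ count the
cycles of a permutation $\pi$. The $\alpha$--permanent of Vere-Jones [V] is
$$\per_\alpha A=\sum_{\pi\in\mathfrak S_n}\alpha^{\nu(\pi)}\prod_{j=1}^n a_{j,\pi(j)}.$$
Thus $\per_1A=\per A$ and $\per_{-1}A=(-1)^n\det A$. Our aim is a simpler proof
of the main theorem of Frenkel's paper [F2], stated below as
Theorem~\ref{main}.

We shall treat the $\alpha$--permanent as a coefficient of a power series. Let
$\one$ be the identity matrix and put $T=\mathrm{diag}(t_1,\dots,t_n)$. For a
power series $G$ in the $t_j$, let $[G]$ denote the coefficient of
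$t_1\cdots t_n$.

\begin{proposition}\label{VJ}
For all $A$ and $\alpha$, we have
$\per_\alpha A=\left[\det(\one-TA)^{-\alpha}\right]$.
\end{proposition}

This is due to Vere-Jones [V]. We include the standard argument.

\begin{proof}
We have
$\det(\one-TA)^{-\alpha}=\exp\left(\alpha\sum_{k\ge1}\tr\,(TA)^k/k\right)$.
Work modulo $t_1^2,\dots,t_n^2$. Then $\tr\,(TA)^k/k$ is the sum of
$w_\gamma=\prod_{j\in\gamma}t_ja_{j,\gamma(j)}$ over the cycles $\gamma$ of
length $k$. As $w_\gamma^2=0$, the exponential is
$\prod_\gamma(1+\alpha w_\gamma)$. The monomial $t_1\cdots t_n$ comes from the
sets of disjoint cycles covering all indices, that is, from the permutations.
\end{proof}

\section{Power series expansions}

In this section we record two expansions. The first turns determinants into
Gaussian mean squares, and the second takes care of $\alpha$.

Let $X$ and $Y$ be independent standard Gaussian vectors in $\R^d$, and let
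$Z=(X+iY)/\sqrt2$ be the standard complex Gaussian vector. The dimension $d$
will be clear from the context. The law of $X$ is invariant under orthogonal
maps, and that of $Z$ under unitary maps and complex conjugation. For a
multi-index $m$, we write $t^m=\prod t_j^{m_j}$, $m!=\prod m_j!$ and
$|m|=\sum m_j$. The following formulae are classical, cf.\ [LR, Sh].

\begin{lemma}\label{Gauss}
Let $A=VV^*$, and put $\ell_j(z)=(Vz)_j$ and $\ell^m=\prod\ell_j^{m_j}$. Then
\begin{equation}\label{complex}
\det(\one-TA)^{-1}=\sum_m E|\ell^m(Z)|^2\,\frac{t^m}{m!}.
\end{equation}
If $V$ is real, then also
\begin{equation}\label{real}
\det(\one-2TA)^{-1/2}=\sum_m E|\ell^m(X)|^2\,\frac{t^m}{m!}.
\end{equation}
\end{lemma}

\begin{proof}
For small real $t_j$, the right hand sides are $E\exp(Z^*MZ)$ and
$E\exp(X^*MX)$, where $M=V^*TV$. Diagonalize $M$ by a unitary, respectively
orthogonal, map, and use $Ee^{\lambda|Z_1|^2}=(1-\lambda)^{-1}$ and
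$Ee^{\lambda X_1^2}=(1-2\lambda)^{-1/2}$. This gives the left hand sides,
since $M$ and $TA$ have the same nonzero eigenvalues.
\end{proof}

For power series with real coefficients, $G\preceq H$ will mean that $H-G$ has
no negative coefficient.

\begin{lemma}\label{power}
Let $G$ and $H$ have constant term $1$, and let $0\preceq G\preceq H$. If
$\alpha$ is a nonnegative integer or $\alpha\ge n-1$, then
$0\le[G^\alpha]\le[H^\alpha]$.
\end{lemma}

\begin{proof}
As $G-1$ has no constant term, the binomial series gives
\begin{equation}\label{binomial}
[G^\alpha]=\sum_{k=1}^n\binom\alpha k\left[(G-1)^k\right],
\end{equation}
and likewise for $H$. These binomial coefficients are nonnegative, and
$0\preceq(G-1)^k\preceq(H-1)^k$.
\end{proof}

Formula~\eqref{binomial} is the generating function form of the expansion over
set partitions in [F2, Theorem 2.2]; see also [C]. The idea of using the signs
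of the $\binom\alpha k$ is Frenkel's.

\section{Inequalities for positive semi-definite matrices}

From now on, $A$ is Hermitian and positive semi-definite. We split it into
blocks and denote its block diagonal part by $D$:
$$A=\begin{pmatrix}A'&B\\B^*&A''\end{pmatrix},\qquad
D=\begin{pmatrix}A'&0\\0&A''\end{pmatrix}.$$

Shirai [Sh] showed that $\per_\alpha A\ge0$ when $\alpha$ is a nonnegative
integer or $\alpha\ge\mathrm{rank}\,A-1$. Br\"and\'en [Br] later showed that no
noninteger $\alpha$ works for all $A$ of all sizes. Frenkel [F2] compared $A$
with $D$. His proof has three inputs: Lieb's inequality $\per A\ge\per D$
[L, D], Fischer's inequality $\det A\le\det D$, and the hafnian inequality of
[F1]. To apply the last of these, he expresses $\per_{1/2}A$ as a hafnian by
counting liftings of graphs.

We shall assume none of these results. In their place we use the following
fact.

\begin{lemma}\label{key}
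If $P$ is a homogeneous polynomial with complex coefficients, then
$$E|P(Z)|^2\le E|P(X)|^2.$$
\end{lemma}

\begin{proof}
The monomials $Z^m$ are orthogonal, with $E|Z^m|^2=m!$, as one sees in polar
coordinates. The Hermite polynomials $h_m(x)=x^m+(\text{lower degree terms})$
are defined by $e^{s\cdot x-s\cdot s/2}=\sum h_m(x)s^m/m!$. The $h_m(X)$ are
also orthogonal with $Eh_m(X)^2=m!$, because
$E\,e^{s\cdot X-s\cdot s/2}e^{u\cdot X-u\cdot u/2}=e^{s\cdot u}$.

Write $P=\sum_{|m|=r}c_mx^m$ and put $Q=\sum_{|m|=r}c_mh_m$. Then $P-Q$ is a
combination of the $h_m$ with $|m|<r$, so it is orthogonal to $Q$. Hence
$$E|P(X)|^2\ge E|Q(X)|^2=\sum m!\,|c_m|^2=E|P(Z)|^2.$$
\end{proof}

This is the familiar projection onto the highest Wiener chaos [J]; an $L^p$
version is in [CCLZ, Section 4.3]. For a product of real linear forms, the Lemma
is equivalent by Wick's formula to the hafnian inequality used in [F2]. Our
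point is that, with complex coefficients allowed, it yields the other two
inputs as well.

\begin{proposition}\label{three}
We have
\begin{gather}
0\preceq\det(\one-TD)^{-1}\preceq\det(\one-TA)^{-1},\label{s1}\\
0\preceq\det(\one+TA)\preceq\det(\one+TD),\label{s2}
\end{gather}
and, for real $A$,
\begin{equation}\label{s3}
0\preceq\det(\one-TA)^{-1}\preceq\det(\one-2TA)^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Write $A=VV^*$, with $V$ real if $A$ is. By Lemma~\ref{Gauss}, the relation
\eqref{s3} is just Lemma~\ref{key} for $P=\ell^m$.

For \eqref{s1}, write $\ell^m=fg$, where $f$ collects the factors $\ell_j$ with
$j$ in the first block and $g$ the others. Let $\bar g$ be $g$ with its
coefficients conjugated, and put
$$P(x,y)=f\left(\frac{x+iy}{\sqrt2}\right)\bar g\left(\frac{x-iy}{\sqrt2}\right).$$
At the real Gaussian vector $(X,Y)$, this is $f(Z)\overline{g(Z)}$. At a
standard complex Gaussian vector, the arguments of $f$ and $\bar g$ are
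independent copies of $Z$, since the map $(x,y)\mapsto(x+iy,x-iy)/\sqrt2$ is
unitary. Lemma~\ref{key} therefore says that
\begin{equation}\label{Bombieri}
E|f(Z)|^2\cdot E|g(Z)|^2\le E|f(Z)g(Z)|^2.
\end{equation}
By \eqref{complex} for $A'$, $A''$ and $A$, the two sides are the coefficients
of $t^m/m!$ in the two series in \eqref{s1}.

For \eqref{s2}, the coefficients to be compared are the principal minors of $A$
and $D$. These are nonnegative, so it suffices to prove $\det A\le\det D$ for
matrices of every size. We may assume that $A$ is nonsingular and, after
scaling, that its eigenvalues lie in $(0,1]$. Then $\one-A$ and $\one-D$ have
their eigenvalues in $[0,1)$. Apply \eqref{s1} to $\one-A$, with $T=s\one$.
Both series converge at $s=1$, where they give $1/\det D\le1/\det A$.
\end{proof}

Inequality~\eqref{Bombieri} is Bombieri's [BBEM]. Arias-de-Reyna [A] obtained
Gaussian inequalities of this kind from Lieb's inequality; we have gone in the
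opposite direction. The closest argument we know is that of Malicet, Nourdin,
Peccati and Poly [MNPP]. They combine Hermite expansions with a semigroup
interpolation to prove product inequalities for real Gaussians, and they deduce
Hadamard's determinant inequality.

We can now prove [F2, Theorem 3.1].

\begin{theorem}[Frenkel]\label{main}
Let $\alpha$ be a nonnegative integer or a real number with $\alpha\ge n-1$.
Every positive semi-definite Hermitian $n\times n$ matrix $A$, split as above,
satisfies
\begin{gather}
\per_\alpha A\ge\per_\alpha D=\per_\alpha A'\cdot\per_\alpha A'',\label{m1}\\
0\le(-1)^n\per_{-\alpha}A\le(-1)^n\per_{-\alpha}D
=(-1)^n\per_{-\alpha}A'\cdot\per_{-\alpha}A''.\label{m2}
\end{gather}
For real $A$, we also have
\begin{equation}\label{m3}
\per_{\alpha/2}A\ge2^{-n}\per_\alpha A.
\end{equation}
\end{theorem}

\begin{proof}
The equalities hold because only permutations preserving the two blocks
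contribute to $\per_{\pm\alpha}D$. For the inequalities, apply
Lemma~\ref{power} to \eqref{s1}, \eqref{s2} and \eqref{s3}. By
Proposition~\ref{VJ}, the resulting pairs $\left([G^\alpha],[H^\alpha]\right)$
are
$$(\per_\alpha D,\ \per_\alpha A),\quad
\left(\per_{-\alpha}(-A),\ \per_{-\alpha}(-D)\right),\quad
\left(\per_\alpha A,\ \per_{\alpha/2}(2A)\right).$$
Since $\per_\beta(cA)=c^n\per_\beta A$, we get \eqref{m1}, \eqref{m2} and
\eqref{m3}.
\end{proof}

\begin{corollary}[Frenkel]
For the same $\alpha$ and $A$,
\begin{equation}\label{diag}
(-1)^n\per_{-\alpha}A\le\alpha^n\prod_{j=1}^na_{jj}\le\per_\alpha A,
\end{equation}
and $\per_{\alpha/2}A\ge(\alpha/2)^n\prod a_{jj}$ when $A$ is real.
\end{corollary}

\begin{proof}
Split off one index at a time in \eqref{m1} and \eqref{m2}, and then use
\eqref{m3}.
\end{proof}

\noindent{\bf Remark.} All series in Proposition~\ref{three} have the linear
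part $\sum a_{jj}t_j$, so the term $k=n$ of \eqref{binomial} is the same for all
of them. Hence Theorem~\ref{main}, apart from the nonnegativity in \eqref{m2},
holds already for $\alpha\ge n-2$. For the upper bound in \eqref{m2}, no other
positive $\alpha$ will do. Indeed, let $0<\alpha<n-2$ be a noninteger and put
$r=\lceil\alpha\rceil+2$. Take $A=\one_{n-r}\oplus J$, where $J$ is the
$r\times r$ matrix of ones, and let $A''$ be the last diagonal entry. As
$\det(\one+TJ)=1+\sum t_j$, Proposition~\ref{VJ} gives
$$(-1)^n(\per_{-\alpha}D-\per_{-\alpha}A)
=(r-1)\,\alpha^{n-r}\prod_{j=0}^{\lceil\alpha\rceil}(\alpha-j)<0.$$

\medskip

We close with the separate result on small matrices, [F2, Theorem 3.4]. We keep
Frenkel's averaging over set partitions, but replace the estimates that follow
it by a summation by parts.

\begin{theorem}[Frenkel]
For $n\le5$, the inequalities \eqref{diag} are valid for every $\alpha\ge1$.
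\end{theorem}

\begin{proof}
If some $a_{jj}$ vanishes, so does its row, and there is nothing to prove.
Otherwise, by scaling and by adding an identity block, we arrange that all
$a_{jj}=1$ and $n=5$.

There are $S_k=1,15,25,10,1$ partitions of $\{1,\dots,5\}$ into $k=1,\dots,5$
blocks. Let $u_k$ be the average, over these partitions, of the product of the
principal subpermanents of $A$ on the blocks. By \eqref{m1} with $\alpha=1$,
refining a partition cannot increase this product. Up to relabelling, every
partition into $k+1$ blocks refines every partition into $k$ blocks: the types
$(3,1,1)$ and $(2,2,1)$ refine both $(4,1)$ and $(3,2)$, and the other cases are
clear. Averaging over relabellings, we get $u_1\ge\dots\ge u_5=1$.

Put $W_j=\sum_{k=1}^jS_k\,k!\binom\alpha k$. Explicitly, with $s=\alpha-1\ge0$,
\begin{gather*}
W_1=\alpha,\qquad W_2=\alpha(1+15s),\qquad W_3=\alpha(1-5s)^2,\\
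W_4=\alpha\left(1+5s(2s^2-s+2)\right),\qquad W_5=\alpha^5,
\end{gather*}
so all $W_j\ge0$. Formula~\eqref{binomial} for $G=\det(\one-TA)^{-1}$ now gives
$$\per_\alpha A=\sum_{k=1}^5S_k\,k!\binom\alpha k u_k
=\alpha^5+\sum_{j=1}^4W_j(u_j-u_{j+1})\ge\alpha^5.$$
For $G=\det(\one+TA)$, minors take the place of subpermanents. By \eqref{m2}
with $\alpha=1$, the $u_k$ are then nondecreasing, and the same identity gives
$(-1)^5\per_{-\alpha}A\le\alpha^5$.
\end{proof}

\section*{References}

\noindent
[A] J.\ Arias-de-Reyna, Gaussian variables, polynomials and permanents, Linear
Algebra Appl.\ 285 (1998), 107--114.

\bigskip\noindent
[BBEM] B.\ Beauzamy, E.\ Bombieri, P.\ Enflo and H.\ L.\ Montgomery, Products of
polynomials in many variables, J.\ Number Theory 36 (1990), 219--245.

\bigskip\noindent
[Br] P.\ Br\"and\'en, Solutions to two problems on permanents, Linear Algebra
Appl.\ 436 (2012), 53--58; arXiv:1104.3531.

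\bigskip\noindent
[CCLZ] F.\ Chen, S.\ Chewi, J.\ Lu and M.\ S.\ Zhang, Sharp Gaussian divergence
and Bernstein--Markov inequalities, arXiv:2609.32851.

\bigskip\noindent
[C] H.\ Crane, Some algebraic identities for the $\alpha$-permanent, Linear
Algebra Appl.\ 439 (2013), 3445--3459; arXiv:1304.1772.

\bigskip\noindent
[D] D.\ \v Z.\ \DJ okovi\'c, Simple proof of a theorem on permanents, Glasgow
Math.\ J.\ 10 (1969), 52--54.

\bigskip\noindent
[F1] P.\ E.\ Frenkel, Pfaffians, hafnians and products of real linear
functionals, Math.\ Res.\ Lett.\ 15 (2008), 351--358; arXiv:0704.0028.

\bigskip\noindent
[F2] P.\ E.\ Frenkel, Remarks on the $\alpha$--permanent, Math.\ Res.\ Lett.\ 17
(2010), 795--802; arXiv:0912.1018. Theorem numbers refer to the arXiv text.

\bigskip\noindent
[J] S.\ Janson, Gaussian Hilbert Spaces, Cambridge University Press, 1997.

\bigskip\noindent
[L] E.\ H.\ Lieb, Proofs of some conjectures on permanents, J.\ Math.\ Mech.\ 16
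(1966), 127--134.

\bigskip\noindent
[LR] I.\ L.\ Lu and D.\ St.\ P.\ Richards, MacMahon's master theorem,
representation theory, and moments of Wishart distributions, Adv.\ Appl.\
Math.\ 27 (2001), 531--547.

\bigskip\noindent
[MNPP] D.\ Malicet, I.\ Nourdin, G.\ Peccati and G.\ Poly, Squared chaotic random
variables: new moment inequalities with applications, J.\ Funct.\ Anal.\ 270
(2016), 649--670; arXiv:1503.02154.

\bigskip\noindent
[Sh] T.\ Shirai, Remarks on the positivity of $\alpha$-determinants, Kyushu J.\
Math.\ 61 (2007), 169--189.

\bigskip\noindent
[V] D.\ Vere-Jones, A generalization of permanents and determinants, Linear
Algebra Appl.\ 111 (1988), 119--124.

\end{document}
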